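\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}[de]{Remark}
\newtheorem{exple}[de]{Example}
\theoremstyle{plain}
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\title{Torsion in the homology of hard squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every finite abelian group embeds in the integral homology of a configuration space of labelled unit squares in a rectangle. Rectangles of one fixed height suffice, although the homology is torsion-free for infinite strips of any height. The largest order of a torsion class is doubly exponential in the area of the rectangle, up to a logarithmic factor in the top exponent. The proof exhibits the chains of an independence complex as a retract, up to a scalar, of the cellular chains of the configuration space.
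\end{abstract}

\section{Introduction}

The hard squares configuration space $C(n;p,q)$ consists of the placements of $n$ labelled, axis-parallel unit squares with disjoint interiors in a $p\times q$ rectangle. It is the space of positions of a sliding puzzle, and a version of a space of little $2$-cubes in which the cubes cannot shrink. Alpert, Bauer, Kahle, MacPherson and Spendlove \cite{ABKMS} gave it a cubical model and studied the degrees in which it has homology. In this paper we determine which finite groups occur as subgroups of that homology.

\medskip
The known descriptions of the homology give free abelian groups. If $p,q\geq n$, then $C(n;p,q)$ is homotopy equivalent to the space of $n$ distinct points in the plane \cite{Pla}, whose homology is free \cite{Arn}. If only $p\geq n$, it is equivalent to the configuration space of disks in an infinite strip \cite[Section 1]{ABKMS}. Alpert and Manin \cite[Theorem B]{AM} proved that the homology of the latter is free for all $n$ and all widths. Gonz\'alez, Kahle and Wawrykow \cite{GKW} showed that in a range of low degrees the homology is that of points in the plane, even for nearly full rectangles. With a single empty site, the space retracts onto a graph. To our knowledge it has remained undecided whether $H_*(C(n;p,q);\Z)$ ever has torsion.

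The parallel question for ordered configuration spaces of graphs is the subject of a folklore conjecture, see \cite[Section 1]{An}. An \cite{An}, and independently Ramos and Wawrykow \cite{RW}, recently found torsion of every order for \emph{unordered} configurations on complete bipartite graphs. The primes in their examples do not exceed the number of particles, so the transfer argument says nothing about ordered configurations.

\medskip
We prove that labelled hard squares have arbitrary torsion, at every density strictly between $3/4$ and $1$.

\begin{theo}\label{th: main}
There is an absolute constant $c$ with the following property. Let $N\geq 2$ and $r\geq 1$. If $p,q\geq c$ and
\[
c(N+r)\;\leq\; pq-n\;\leq\; \lfloor p/2\rfloor\lfloor q/2\rfloor-c(N+r),
\]
then $H_j(C(n;p,q);\Z)$ has a subgroup isomorphic to $(\Z/N)^r$ for some $j$. In particular, for any fixed $q\geq c$, every finite abelian group embeds in some $H_j(C(n;p,q);\Z)$.
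\end{theo}

The torsion is also almost as large as the number of cells allows. Let $\tau(p,q)$ be the largest order of a torsion element of $H_j(C(n;p,q);\Z)$, over all $n$ and $j$.

\begin{theo}\label{th: growth}
There is an absolute constant $c$ such that, for all $p,q\geq c$,
\[
pq/c\;\leq\;\log_2\log_2\tau(p,q)\;\leq\; c\,pq\log_2(pq).
\]
\end{theo}

Both results rest on a comparison with independence complexes. Let $\D$ be the \emph{diagonal lattice}: its vertices are the $(a,b)\in\Z^2$ with $a+b$ even, and two vertices are adjacent when they differ by $(\pm1,\pm1)$. For a graph $\Gamma$, let $\Ind(\Gamma)$ be the simplicial complex of its independent sets.

\begin{theo}\label{th: retract}
Let $\Gamma$ be an induced subgraph of $\D$ contained in an $a\times b$ rectangle of lattice points. Put $p=55(a+2)+1$ and $q=55(b+2)+1$. There are integers $n$, $k$ and $D$, with $0<|D|\leq(864pq)^{pq}$, such that for all $i$ the multiplication by $D$ on $\rH_i(\Ind(\Gamma);\Z)$ factors through $H_{i+k}(C(n;p,q);\Z)$.
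\end{theo}

To prove this we divide the rectangle into rooms, one for each vertex of $\Gamma$. Two rooms share a gate when the vertices are adjacent. Each room carries a chain that needs all four of its corner gates at once, and whose boundary needs none of them. A gate can serve only one room at a time, and this produces the independent sets.

The scalar $D$ is the cost of labelling the squares, and it is divisible by all small primes. We overcome it by constructing graphs whose independence complexes have torsion of order much larger than $D$. The constants we obtain are large, and we do not identify the smallest rectangle with torsion.

\paragraph{Outline of the paper.}
Section \ref{sec: prel} rewrites the cubical model in terms of holes and recalls some moves on independence complexes. Section \ref{sec: board} builds the board of a graph and proves Theorem \ref{th: retract}. Section \ref{sec: width} constructs small induced subgraphs of $\D$ with doubly exponential torsion. Section \ref{sec: torsion} deduces Theorems \ref{th: main} and \ref{th: growth}.

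\section{Preliminaries}\label{sec: prel}

Homology has integer coefficients, and $\ca{C}_*$ denotes cellular chains. The only result from the literature that we use without proof, apart from textbook material, is Theorem \ref{th: model}.

\subsection{The cubical model}

A \emph{board} $Q$ is a $p\times q$ rectangle of points of $\Z^2$, called \emph{sites}. Its \emph{cells} are the sites, the \emph{edges} joining sites at distance one, and the unit squares, which we call \emph{plaquettes}. Let $X(n;Q)$ be the cubical complex whose cells are the products $c_1\times\dots\times c_n$ of pairwise disjoint closed cells of $Q$. We call $c_i$ the $i$-th \emph{piece}.

\begin{theo}[{\cite[Theorem 3.5]{ABKMS}}]\label{th: model}
If $Q$ is a $p\times q$ board, then $C(n;p,q)$ deformation retracts onto $X(n;Q)$.
\end{theo}

We write $X^\circ(n;Q)$ for the subcomplex in which no piece is a plaquette.

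\subsection{The hole complex}

Put $h=|Q|-n$. A piece sliding along an edge is the same thing as a hole sliding the other way. Thus a cell of $X^\circ(n;Q)$ has $h$ holes: one on each uncovered site, and one on each piece that is an edge. We shall follow the holes, together with the pieces whose labels lie in a set $\ca{M}\subset\{1,\dots,n\}$ of \emph{markers}.

Let $\ca{A}$ be the graded ring with the following generators, for $v$ a site, $e$ an oriented edge and $m\in\ca{M}$:
\begin{itemize}
\item $v$, of degree $0$, a \emph{free hole} at $v$;
\item $e$, of degree $1$, a hole exchanging places with an unmarked piece;
\item $e^m$, of degree $1$, a hole exchanging places with the marker $m$;
\item $m_v$, of degree $0$, the marker $m$ at rest on $v$.
\end{itemize}
Reversing an edge changes the sign of $e$ and of $e^m$. The $m_v$ are central, and the generators of degree $1$ \emph{commute} with one another. A free hole has square zero, and it anticommutes with the other free holes and with the generators of degree $1$. For $e$ oriented from $v$ to $w$ we put
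\[
\partial e=w-v,\qquad \partial e^m=w\,m_v-v\,m_w,
\]
and we extend by $\partial(xy)=(\partial x)y+(-1)^{\deg x}x\,\partial y$. For elements $x_1,\dots,x_k$ that are linear in the generators of degree $1$, with polynomials in the $m_v$ as coefficients, these rules give
\begin{equation}\label{eq: leibniz}
\partial(x_1\cdots x_k)=\sum_i(\partial x_i)\prod_{j\neq i}x_j .
\end{equation}

The generators $v$, $e$, $e^m$ are the \emph{hole factors}. Each generator is supported on a site or on a closed edge.

\begin{de}
A monomial is \emph{disjoint} if its factors have pairwise disjoint supports. It is \emph{admissible} if, moreover, it has $h$ hole factors and involves each marker exactly once. The \emph{hole complex} $\ca{H}(Q;h,\ca{M})$ is the subcomplex of $\ca{A}$ spanned by the admissible monomials.
\end{de}

The commutation rules amount to twisting by the sign of the permutation of the holes. Once the pieces are labelled, this twist is removed by the parity invariant of Johnson and Story \cite{JS}.

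\begin{lem}\label{lem: transfer}
There are chain maps
\[
\ca{H}(Q;h,\ca{M})\xrightarrow{\ \iota\ }\ca{C}_*(X^\circ(n;Q))\xrightarrow{\ \kappa\ }\ca{H}(Q;h,\ca{M})
\]
whose composite is the multiplication by $(n-|\ca{M}|)!$. The map $\kappa$ sends a cell, up to sign, to the monomial that records its holes and its markers.
\end{lem}

\begin{proof}
Suppose first that all the pieces are markers. Counting sites shows that an admissible monomial then covers $Q$ and has no unmarked edge. So, up to sign, admissible monomials correspond to cells of $X^\circ$.

Let $\widehat X\to X^\circ$ be the $\Sigma_h$-covering obtained by numbering the holes. When an edge piece is contracted to one endpoint, the number of its hole passes to the other endpoint. Orient a cell of $\widehat X$ as the product of the cells occupied by its holes, in the order of their numbers. Writing the hole factors in that order identifies $\ca{C}_*(\widehat X)\otimes_{\Sigma_h}\sgn$ with the hole complex.

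A vertex of $\widehat X$ is a bijection from the set of pieces and holes to $Q$. Let $\varepsilon$ be its sign relative to a fixed bijection, multiplied by $(-1)^{s}$, where $s$ is the sum of all the coordinates of all the holes. Both factors change sign along an edge of $\widehat X$, so $\varepsilon$ is constant on components. Renumbering the holes multiplies $\varepsilon$ by the sign of the renumbering. Multiplication by $\varepsilon$ therefore induces an isomorphism
\[
\ca{C}_*(\widehat X)\otimes_{\Sigma_h}\sgn\;\cong\;\ca{C}_*(\widehat X)\otimes_{\Sigma_h}\Z=\ca{C}_*(X^\circ).
\]

For general $\ca{M}$, let $\kappa$ forget the labels outside $\ca{M}$. In an admissible monomial, the unmarked edges and the sites lying in no factor number $n-|\ca{M}|$ in total. Let $\iota$ be the sum over all ways of distributing the remaining labels among them. The distributions for a monomial correspond bijectively to those for any of its faces, so $\iota$ is a chain map. Clearly $\kappa\iota=(n-|\ca{M}|)!$.
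\end{proof}

The next statement restores the plaquette pieces and lets us enlarge the board. It uses the cycles of three squares turning in a $2\times2$ box, as in \cite{ABKMS}.

\begin{prop}\label{prop: enlarge}
Let $Y\colon K\to\ca{H}(Q_0;h,\ca{M})$ and $U\colon\ca{H}(Q_0;h,\ca{M})\to K$ be chain maps with $UY=D_0\cdot\mathrm{id}$. Suppose that $U$ vanishes on every monomial that has two adjacent free holes, or a free hole on the boundary of $Q_0$. Let $Q\supset Q_0$ be a board such that $Q\setminus Q_0$ contains $t\geq0$ disjoint plaquettes. Then the multiplication by $D_0\,(|Q_0|-h-|\ca{M}|)!$ on $H_j(K)$ factors through $H_{j+t}(X(|Q|-h-t;Q))$.
\end{prop}

\begin{proof}
Put $n_0=|Q_0|-h$. Extend $U\kappa$ by zero to a map $U_0$ on $\ca{C}_*(X(n_0;Q_0))$. A face of a cell with a plaquette piece either has a plaquette piece or has two adjacent uncovered sites. So $U_0$ vanishes on all such faces, and is a chain map.

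Put three new pieces in each of the $t$ plaquettes, and one on every other site of $Q\setminus Q_0$. The complex of three pieces in a plaquette is a graph in which each vertex has degree two, and each of its edges covers the four sites. Choose a component for each plaquette and take the product. This gives a $t$-cycle $\zeta$ in which some cell $\eta$ covering $Q\setminus Q_0$ has coefficient $1$.

Define $Y'(x)=\iota Y(x)\times\zeta$. Define $U'(\sigma\times\eta)=U_0(\sigma)$ for cells $\sigma$ of $X(n_0;Q_0)$, and $U'=0$ on all other cells. Suppose that a cell has a face $\sigma\times\eta$ with $U_0(\sigma)\neq0$. It is obtained from that face by enlarging one piece over uncovered sites adjacent to it. These sites are interior to $Q_0$, so the cell has the form $\sigma'\times\eta$. It follows that $U'$ is a chain map. Finally $U'Y'=U\kappa\iota Y$.
\end{proof}

\subsection{Independence complexes}\label{sec: ind}

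Let $\Delta$ be a simplicial complex on $V_0\sqcup V_1$. For a face $\sigma\subset V_0$, possibly empty, let $\Delta_\sigma$ be the complex of the $\sigma'\subset V_1$ with $\sigma\cup\sigma'\in\Delta$. Filter the augmented chains of $\Delta$ by $|\sigma|$. If the reduced homology of every $\Delta_\sigma$ is concentrated in the same degree $d$, the spectral sequence has a single row. Then $\rH_{k+d}(\Delta)$ is the $k$-th homology group of the complex
\begin{equation}\label{eq: row}
k\longmapsto\bigoplus_{|\sigma|=k}\rH_d(\Delta_\sigma),
\end{equation}
whose differential is the alternating sum of the maps induced by inclusions.

For graphs, write $G\approx G'$ if $\rH_*(\Ind G)$ and $\rH_*(\Ind G')$ are isomorphic up to a shift of degrees. The following lemma is a homological form of Barmak's suspension of a graph \cite[Section 7]{Bar}. He uses it there to reprove Skwarski's theorem on independence complexes of planar graphs.

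\begin{lem}\label{lem: susp}
Let $H$ be a spanning subgraph of $G$. Let $S_1,\dots,S_l$ be sets of vertices such that an independent set of $H$ is independent in $G$ if and only if it misses some $S_i$. Let $G'$ be obtained from $H$ by adding vertices $x,c_1,\dots,c_l$, with $c_i$ joined to $x$ and to all of $S_i$. Then $G\approx G'$.
\end{lem}

\begin{proof}
Take $\Delta=\Ind G'$, with $V_1$ the set of new vertices, and let $\sigma\in\Ind H$. If $\sigma\notin\Ind G$, then $\Delta_\sigma$ is the point $x$. Otherwise it is the disjoint union of $x$ and a non-empty simplex, and $\rH_0(\Delta_\sigma)$ is generated by $[x]-[c_i]$ for any vertex $c_i$ of that simplex. Inclusions respect these generators. So \eqref{eq: row} is the augmented chain complex of $\Ind G$.
\end{proof}

\begin{exple}
The following moves preserve a graph up to $\approx$.
\begin{itemize}
\item[(B)] Let $A$ and $B$ be disjoint sets of vertices, with every vertex of $A$ joined to every vertex of $B$. Delete these edges, add a path $c_1xc_2$, and join $c_1$ to $A$ and $c_2$ to $B$.
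\item[(S)] Subdivide an edge by three new vertices. This case of (B) is due to Csorba \cite{Cso}.
\item[(X)] Delete two disjoint edges $aa'$ and $bb'$. Attach a $3\times3$ grid graph whose corners are $a,b,a',b'$, in this cyclic order. Here the $S_i$ are the four pairs of consecutive corners.
\end{itemize}
\end{exple}

\section{The board of a graph}\label{sec: board}

Fix a finite induced subgraph $\Gamma$ of $\D$ with $\nu$ vertices, and order its vertices. We construct maps $Y$ and $U$ as in Proposition \ref{prop: enlarge}, where $K$ is a shift of the augmented chain complex of $\Ind(\Gamma)$.

\subsection{Walls, ports and rooms}

The \emph{blocks} are the squares $[55a,55a+55]\times[55b,55b+55]$. A block is \emph{dark} if $a+b$ is even and \emph{light} otherwise. We identify the vertices of $\D$ with the dark blocks, so that adjacent vertices are blocks with a common corner. Let $Q_0$ be a board that is a union of blocks and contains every block meeting a block of $\Gamma$. In each block we use local coordinates $(x,y)\in[0,55]^2$.

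Certain edges will be called \emph{walls}. Each wall is a side of a plaquette assigned to it, and these plaquettes are pairwise disjoint.

\paragraph{Light blocks.}
The walls of a light block of $Q_0$ are:
\begin{itemize}
\item the edges $\{(2a-1,1),(2a,1)\}$ for $1\leq a\leq27$, $a\neq2$, and the edge $\{(3,2),(4,2)\}$;
\item the images of these under $y\mapsto55-y$;
\item the edges $\{(3,2b-1),(3,2b)\}$ for $2\leq b\leq26$.
\end{itemize}
The plaquette of such a wall is the one of the form $\{2a-1,2a\}\times\{2b-1,2b\}$ that contains it.

The interior sites of the block that lie on no wall fall into four groups. The \emph{bottom} group is $\{(3,1),(4,1)\}$ and the \emph{top} group is $\{(3,54),(4,54)\}$. The \emph{left} group consists of those with $x\leq2$, and the \emph{right} group of the rest. No edge joins two groups, and each group is adjacent only to the side of the block after which it is named.

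\paragraph{Ports.}
The \emph{model port} is shown in Figure \ref{fig: block}. It has a \emph{gate} $t_0=(0,0)$ and a \emph{tunnel} formed by the sites $t_k=(k,0)$, $k=1,2,3$. It has the two walls $\{(1,\pm1),(2,\pm1)\}$, with plaquettes $\{1,2\}\times\{1,2\}$ and $\{1,2\}\times\{-2,-1\}$. Its \emph{ring} is the boundary of $[0,3]^2$ and its \emph{base} is $z=(3,3)$.

Each block $\rho$ of $\Gamma$ has seven ports. The four \emph{outer} ports are the images of the model under the group generated by $x\mapsto55-x$ and $y\mapsto55-y$. Their gates are the corners of $\rho$. One wall of each is already a wall of a light block, with the same plaquette. The three \emph{inner} ports are the images of the model under $(x,y)\mapsto(x+a,27-y)$ for $a=21,27,33$. We number the ports so that their bases $z_1,\dots,z_7$ are
\[
(3,3),\quad(3,52),\quad(24,24),\quad(30,24),\quad(36,24),\quad(52,52),\quad(52,3).
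\]
Thus $E=\{1,2,6,7\}$ is the set of outer ports and $I=\{3,4,5\}$ the set of inner ports.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.68]
\fill[gray!25] (1,1) rectangle (2,2);
\fill[gray!25] (1,-2) rectangle (2,-1);
\foreach \x in {-1,...,4} {\foreach \y in {-3,...,4} {\fill (\x,\y) circle (.045);}}
\draw (0,0) rectangle (3,3);
\draw[line width=2.5pt] (1,1)--(2,1) (1,-1)--(2,-1);
\foreach \k in {0,1,2,3} {\node[below] at (\k,0) {\footnotesize $t_{\k}$};}
\node[above right] at (3,3) {\footnotesize $z$};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=.088]
\draw[gray,dashed] (0,0) rectangle (55,55);
\foreach \x/\y in {0/0,0/52,52/0,52/52,21/24,27/24,33/24} {\draw[thick] (\x,\y) rectangle +(3,3);}
\foreach \y in {9,12,15,18} {\draw (9,\y)--(48,\y); \fill (9,\y) circle (.6);}
\draw (12,9)--(12,21)--(3,21)--(3,3);
\draw (18,9)--(18,52)--(3,52);
\foreach \x in {24,30,36} {\draw (\x,9)--(\x,24);}
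\draw (42,9)--(42,52)--(52,52);
\draw (48,9)--(48,21)--(52,21)--(52,3);
\end{tikzpicture}
\caption{Left: the model port, with its walls in bold and their plaquettes shaded. Right: a block of $\Gamma$, with its seven rings and with the poles and hooks of Section \ref{sec: Y}.}\label{fig: block}
\end{figure}

\paragraph{Rooms.}
The \emph{room} $R_\rho$ consists of the sites of $\rho$ that are neither gates nor on walls, together with the four groups of sites that face $\rho$ in the neighbouring light blocks. The following properties are read off from the coordinates.
\begin{enumerate}[(R1)]
\item The rooms are pairwise disjoint and avoid the boundary of $Q_0$. Every neighbour of a site of $R_\rho$ lies in $R_\rho$, lies on a wall, or is a gate of $\rho$.
\item In each port, the only neighbours of $t_1$ off the walls are $t_0$ and $t_2$, and those of $t_2$ are $t_1$ and $t_3$. Neither $t_2$ nor $t_3$ is adjacent to a gate.
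\item Two blocks of $\Gamma$ have a gate in common if and only if they are adjacent in $\Gamma$.
\end{enumerate}

Let $\omega$ be the number of walls, and orient each wall. We take $h=4\nu+\omega$ holes, and one marker for each port. We write $\ca{H}$ for the resulting hole complex on $Q_0$.

\begin{de}
For each vertex $\rho$ of $\Gamma$, let $K_\rho$ be the complex with generators $b_\rho$ of degree $4$ and $c_\rho$ of degree $3$, and $\partial b_\rho=c_\rho$. Let $K$ be the subcomplex of $\bigotimes_\rho K_\rho$ spanned by the basic tensors in which the $\rho$ carrying $b_\rho$ form an independent set. We raise all degrees of $K$ by $\omega$.
\end{de}

After changing the sign of every second $b_\rho$, the complex $K$ is a shift of the augmented simplicial chain complex of $\Ind(\Gamma)$. Hence
\begin{equation}\label{eq: K}
H_{3\nu+\omega+i+1}(K)\cong\rH_i(\Ind\Gamma).
\end{equation}

Both $U$ and $Y$ involve the numbers $(\theta_0,\theta_1,\theta_2,\theta_3)=(-3,1,-1,3)$. With $\theta_4=0$, they satisfy
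\begin{equation}\label{eq: theta}
(j+1)\theta_j+(3-j)\theta_{j+1}=
\begin{cases}0&\text{for } j=0,1,2,\\ 12&\text{for } j=3.\end{cases}
\end{equation}

\begin{rmk}
The $\theta_j/12$ are the entries of the inverse of the inclusion matrix between the $3$-subsets and the $4$-subsets of a set of seven elements. The integral cokernels of such matrices, computed by Wilson \cite{Wil}, are the source of the torsion in \cite{An,RW}. We use the matrix only through its rational inverse.
\end{rmk}

\subsection{The map $U$}

An \emph{exit} of $\rho$ is an edge oriented from a gate of $\rho$ to a site of $R_\rho$. In a monomial, a site is \emph{taken} if it lies in the support of a hole factor.

\begin{de}\label{de: regular}
An admissible monomial is \emph{regular} if, up to sign, it has the form
\[
\mu=\Big(\prod_\rho\mu_\rho\Big)\prod_{w\text{ wall}}w ,
\]
where each $\mu_\rho$ is as follows.
\begin{enumerate}[(i)]
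\item Its hole factors are either $e_1e_2e_3e_4$ or $v\,e_1e_2e_3$, where the $e_i$ are unmarked exits of $\rho$ and $v\in R_\rho$.
\item Its other factors are the seven markers of $\rho$. The marker of each port rests on the first of the sites $t_1,t_2,t_3$ of that port that is not taken.
\end{enumerate}
\end{de}

Let $S$ be the set of ports whose gates lie on the exits in $\mu_\rho$. By disjointness, $|S|$ is the number of these exits. Put
\[
u(\mu_\rho)=
\begin{cases}
12\,b_\rho&\text{if } S=E,\\
0&\text{if } |S|=4\text{ and }S\neq E,\\
\theta_{|S\cap E|}\,c_\rho&\text{if } |S|=3.
\end{cases}
\]
Define $U(\mu)=\bigotimes_\rho u(\mu_\rho)$ for $\mu$ written as in Definition \ref{de: regular}, and $U=0$ on the monomials that are not regular. Two adjacent blocks cannot both use their common gate. So $U$ takes its values in $K$.

\begin{prop}\label{prop: U}
The map $U\colon\ca{H}\to K$ is a chain map. It vanishes on the monomials with two adjacent free holes or with a free hole on the boundary of $Q_0$.
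\end{prop}

\begin{proof}
The free holes of a regular monomial lie in distinct rooms. So the second assertion follows from (R1). We check that $U\partial\sigma=\partial U\sigma$ for each admissible monomial $\sigma$.

Suppose that $\sigma$ is regular. Its regular faces are obtained by choosing a factor $\sigma_\rho$ with four exits and contracting one exit to its endpoint in $R_\rho$. This does not change which tunnel sites are taken. Let $S$ be the set of ports used by $\sigma_\rho$, and write $|S\cap E|=j+1$. Since $|I|=3$, we have $0\leq j\leq3$. By \eqref{eq: leibniz}, the four faces contribute
\[
\big((j+1)\theta_j+(3-j)\theta_{j+1}\big)c_\rho
\]
in the factor $K_\rho$. By \eqref{eq: theta} this is $\partial u(\sigma_\rho)$. A factor with three exits contributes no regular face, in agreement with $\partial c_\rho=0$. The signs between different factors are given by the same Leibniz rule on both sides.

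Suppose now that $\sigma$ is not regular but has a regular face $\mu$. Then $\sigma$ arises from $\mu$ by replacing a free hole $v\in R_\rho$ by an edge $vv'$, possibly marked. All the walls are factors of $\mu$, so $v'$ is not on a wall. If $v'$ were a gate, it would carry no marker and $\sigma$ would be regular. Hence $v'\in R_\rho$ by (R1).

The edge $vv'$ is thus neither an exit nor a wall, and every regular face of $\sigma$ must contract it. The only candidates are $\mu$ and the face $\mu'$ with a free hole at $v'$, and they occur in $\partial\sigma$ with opposite signs. If $\mu'$ is regular, their contributions cancel. So it remains to check condition (ii) for $\mu'$.

One passes from $\mu$ to $\mu'$ by moving the piece at $v'$ to $v$. Fix a port of $\rho$. By (R2), the sites $t_2$ and $t_3$ can be taken in $\mu$ only by $v$. There are four cases.
\begin{itemize}
\item The marker is at $t_1$. If $v'\neq t_1$ it stays there. Otherwise $v=t_2$, the site $t_1$ becomes taken, and the marker moves to $t_2$.
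\item The marker is at $t_2$ and $v=t_1$. Then $v'=t_2$ and the marker moves to $t_1$.
\item The marker is at $t_2$ and $t_1$ lies on an exit. If $v'\neq t_2$ it stays there. Otherwise $v=t_3$, the site $t_2$ becomes taken, and the marker moves to $t_3$.
\item The marker is at $t_3$. Then $t_1$ lies on an exit, $v=t_2$ and $v'=t_3$. The marker moves to $t_2$.
\end{itemize}
In each case (ii) holds for $\mu'$.
\end{proof}

\subsection{The map $Y$}\label{sec: Y}

We first work in one block $\rho$. A path is identified with the sum of its oriented edges. We call an element of $\ca{A}$ disjoint if it is a combination of disjoint monomials.

\paragraph{Going round a ring.}
Let $m$ be the marker of the port $g$. Let $\alpha$ be the arc of the ring from $z_g$ through the gate to $t_1$. Let $e$ be the edge from $t_1$ to $t_2$, and $\alpha'$ the arc from $t_2$ through $t_3$ to $z_g$. Put
\[
\delta_g=m_{t_1}-m_{t_2},\qquad \lambda_g=m_{t_2}\,\alpha+e^m+m_{t_1}\,\alpha'.
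\]
The chain $\lambda_g$ is disjoint, and $\partial\lambda_g=z_g\delta_g$. It describes a hole that goes once round the ring and displaces the marker by one site.

\paragraph{Hooks.}
For $1\leq i\leq4$, the $i$-th \emph{pole} is the site $o_i=(9,3i+6)$. For $1\leq g\leq7$, the \emph{hook} $\pi_{i,g}$ is the following path from $o_i$ to $z_g$. It goes right to $(6g+6,3i+6)$ and then up to $(6g+6,21)$. For $g=1,7$ it continues horizontally and then down to $z_g$. For the other $g$ it continues up and then, if needed, horizontally to $z_g$. Put
\[
L_{i,g}=\lambda_g-\delta_g\,\pi_{i,g},\qquad\text{so that}\qquad\partial L_{i,g}=o_i\,\delta_g .
\]

The rings are pairwise disjoint, and $\pi_{i,g}$ meets them only at $z_g$. It contains no pole other than $o_i$. Let $j<i$ and $g\neq g'$. The hooks $\pi_{i,g}$ and $\pi_{j,g'}$ are disjoint if $g'>g$. If $g'<g$, they meet only at $(6g'+6,3i+6)$, where the first is horizontal and the second vertical. We call the $3\times3$ square of sites centred at this point a \emph{crossing square}.

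Distinct crossing squares are disjoint, and they avoid the poles and the rings. The crossing square of $\pi_{i,g}$ and $\pi_{j,g'}$ also avoids every hook $\pi_{k,g''}$ with $k\notin\{i,j\}$ and $g''\notin\{g,g'\}$. Finally, the rings, the hooks and the crossing squares all avoid the plaquettes of the walls.

\begin{lem}\label{lem: crossing}
Let $s$ and $s'$ be the horizontal and the vertical path of length two through the centre of a $3\times3$ square. There is a cycle $\Theta$, which is a combination of products of two edges of the square, such that $ss'-\Theta$ is disjoint.
\end{lem}

\begin{proof}
Let $a,b,c,d$ be the midpoints of the sides in cyclic order, and $e_x$ the edge from $x$ to the centre. We may assume $s=e_a-e_c$ and $s'=e_b-e_d$. For consecutive midpoints $x,y$, let $P_{xy}$ be the path from $x$ to $y$ through the corner between them. Then $O_{xy}=P_{xy}+e_y-e_x$ is a cycle. Put $\Theta=O_{ab}O_{cd}-O_{bc}O_{da}$. Since edges commute, we have the Pl\"ucker identity
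\[
(e_b-e_a)(e_d-e_c)-(e_c-e_b)(e_a-e_d)=(e_a-e_c)(e_b-e_d).
\]
So $ss'-\Theta$ contains no product of two edges at the centre. Each remaining term is a product of two edges from opposite plaquettes, at least one of which avoids the centre. Such edges are disjoint.
\end{proof}

\paragraph{Moving several holes at once.}
Let $J\subset\{1,2,3,4\}$ and let $f\colon J\to\{1,\dots,7\}$ be injective. Call $\{i,j\}\subset J$ a \emph{crossing pair} if $\pi_{i,f(i)}$ and $\pi_{j,f(j)}$ meet. For such a pair let $\Theta_{ij}$ be the cycle of Lemma \ref{lem: crossing} in its crossing square, multiplied by $\delta_{f(i)}\delta_{f(j)}$. Put
\[
\Pi_f=\sum_{\ca{P}}(-1)^{|\ca{P}|}\prod_{\{i,j\}\in\ca{P}}\Theta_{ij}\prod_{i\in J\setminus\bigcup\ca{P}}L_{i,f(i)},
\]
where $\ca{P}$ runs over the sets of pairwise disjoint crossing pairs.

\begin{lem}\label{lem: Pi}
The chain $\Pi_f$ is disjoint, and $\partial\Pi_f=\sum_{i\in J}o_i\,\delta_{f(i)}\,\Pi_{f|J\setminus\{i\}}$.
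\end{lem}

\begin{proof}
The formula follows from \eqref{eq: leibniz}, because each $\Theta_{ij}$ is a cycle that depends only on the restriction of $f$ to $\{i,j\}$.

Write each $L_{i,f(i)}$ as a sum of three kinds of terms: $\lambda_{f(i)}$, the portions of the hook inside the crossing squares of $f$, and the remaining edges of the hook. The last two kinds carry the coefficient $-\delta_{f(i)}$. Expand $\prod_{i\in J}L_{i,f(i)}$ accordingly. In a summand, two factors meet only if they are the two portions $s,s'$ in one crossing square. Replace every such product $ss'$ by $ss'-\Theta$. The result is disjoint, by Lemma \ref{lem: crossing} and because the other factors avoid that square. Expanding the differences and collecting terms gives exactly $\Pi_f$.
\end{proof}

For a set $S$ of four ports and a set $T$ of three ports, put
\[
Z_S=\sum_{f\colon\{1,2,3,4\}\to S}\Pi_f\prod_{g\notin S}\delta_g,
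\qquad
Z_T=\sum_{i=1}^4\ \sum_{f\colon\{1,2,3,4\}\setminus\{i\}\to T}o_i\,\Pi_f\prod_{g\notin T}\delta_g ,
\]
where $f$ runs over bijections. These chains are disjoint. Their monomials have four hole factors and involve each marker of $\rho$ once. Lemma \ref{lem: Pi} gives $\partial Z_S=\sum_{g\in S}Z_{S\setminus\{g\}}$. Now put
\[
\beta_\rho=\sum_{|S|=4}\theta_{|S\cap I|}\,Z_S,\qquad\gamma_\rho=12\,Z_I .
\]
If $|T\cap I|=j$, then $T$ misses $j+1$ outer ports and $3-j$ inner ports. The coefficient of $Z_T$ in $\partial\beta_\rho$ is therefore the left side of \eqref{eq: theta}, and
\[
\partial\beta_\rho=\gamma_\rho .
\]
Both chains are supported in $\rho$. The chain $\gamma_\rho$ uses only the inner rings and the marker positions in the outer tunnels, so it avoids the corners of $\rho$.

For a wall $w$, let $O_w$ be the boundary cycle of its plaquette, oriented so that $w$ has coefficient $1$. We define $Y$ on a basic tensor of $K$ by replacing each $b_\rho$ by $\beta_\rho$ and each $c_\rho$ by $\gamma_\rho$, multiplying in order, and multiplying on the right by $\prod_wO_w$.

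Distinct dark blocks meet at most in a corner, and the blocks that carry $\beta_\rho$ are pairwise non-adjacent. So the product is a combination of admissible monomials. Since the $O_w$ are cycles, $Y\colon K\to\ca{H}$ is a chain map.

\subsection{The composite}

\begin{prop}\label{prop: UY}
One has $UY=(-864)^\nu\cdot\mathrm{id}$.
\end{prop}

\begin{proof}
We collect the regular monomials in the image of a basic tensor. From $O_w$, only the term $w$ can contribute. The edges of the hooks and of the crossing squares are neither exits nor walls, so all the terms that contain one are killed by $U$.

In $\lambda_g$ only the two edges at the gate are exits up to sign, and both come with the marker at $t_2$. Condition (ii) holds for the edge from $t_0$ to $t_1$, which has coefficient $1$. It fails for the other edge, since $t_1$ is then not taken. For an unused port $g$, condition (ii) selects the term $m_{t_1}$ of $\delta_g$.

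Hence each of the $24$ summands of $Z_S$ contributes one regular factor, with coefficient $1$ and with $S$ as its set of ports. The same holds for the $24$ summands of $Z_T$. So $\beta_\rho$ contributes $\theta_0\cdot24\cdot12\,b_\rho$, which comes from $S=E$, and $\gamma_\rho$ contributes $12\cdot24\cdot\theta_0\,c_\rho$. Both scalars equal $-864$.
\end{proof}

\begin{theo}\label{th: retract full}
Let $Q\supset Q_0$ be a $p\times q$ board such that $Q\setminus Q_0$ contains $t$ disjoint plaquettes. Put
\[
n=pq-h-t,\qquad k=3\nu+\omega+t+1,\qquad D=(-864)^\nu\,(|Q_0|-h-7\nu)!\,.
\]
Then the multiplication by $D$ on $\rH_i(\Ind\Gamma)$ factors through $H_{i+k}(C(n;p,q))$ for all $i$. Moreover $0<|D|\leq(864|Q_0|)^{|Q_0|}$.
\end{theo}

\begin{proof}
Apply Proposition \ref{prop: enlarge}, whose hypotheses are Propositions \ref{prop: U} and \ref{prop: UY}. Then use \eqref{eq: K} and Theorem \ref{th: model}.
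\end{proof}

Theorem \ref{th: retract} is the case $Q=Q_0$.

\section{Graphs of bounded width}\label{sec: width}

To use Theorem \ref{th: retract full} we need graphs in $\D$ whose torsion is very large compared with the area they occupy. We first describe a class of graphs that can be drawn in linear area, and then find large torsion in that class.

\subsection{Drawing in the diagonal lattice}

\begin{de}
A graph has \emph{width at most $d$} if its vertices can be listed as $v_1,\dots,v_s$ so that, for each $k$, the sets $N(v_i)\cap\{v_{k+1},\dots,v_s\}$ with $i\leq k$ take at most $d$ values. Here $N(v)$ is the set of neighbours of $v$.
\end{de}

This is a standard variant of linear clique-width. A graph and its complement have the same width.

\begin{prop}\label{prop: drawing}
For each $d$ there is a constant $c_d$ with the following property. Let $G$ have width at most $d$ and at most $ab$ vertices, where $a,b$ are positive integers. Then $G\approx\Gamma$ for an induced subgraph $\Gamma$ of $\D$ contained in a $c_da\times c_db$ rectangle.
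\end{prop}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $d$. Let $v_1,\dots,v_s$ be the given list of vertices.

\emph{Layers.} We build sets $V_1,\dots,V_s$ successively, starting from $V_0=\emptyset$. After step $k$, the only vertices of $V_1\cup\dots\cup V_k$ with neighbours among $v_{k+1},\dots,v_s$ will lie in $V_k$. Their sets of such neighbours will have the form $N(v_i)\cap\{v_{k+1},\dots,v_s\}$ with $i\leq k$.

At step $k$, group the vertices of $V_{k-1}\cup\{v_k\}$ by their set $B$ of neighbours among $v_{k+1},\dots,v_s$. At most $d$ non-empty sets $B$ occur. Apply the move (B) to each of them and to the corresponding group $A$. Let $V_k$ consist of $v_k$ and the new vertices. In the end each layer $V_k$ has at most $3d+1$ vertices, and each edge lies in one layer or joins two consecutive layers.

\emph{Degrees.} The degrees are now bounded. If a vertex $v$ has degree at least four, apply (B) with $A=\{v\}$ and with $B$ a pair of its neighbours. Put the new vertices in the layer of $v$. This lowers the degree of $v$, preserves the other degrees, and creates vertices of degree at most three. We obtain a graph of maximum degree at most three whose layers still have bounded size.

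\emph{A drawing with crossings.} List the vertices layer by layer, and place the $i$-th one at $(3i,0)$. Each edge determines an interval of indices of bounded length. We can therefore greedily give the edges bounded positive integer heights, so that edges whose intervals meet have different heights. Give each edge at the $i$-th vertex its own column among $3i-1,3i,3i+1$. Draw an edge along the axis to its column, up to its height, across to its other column, and back down. This is a drawing along lattice lines in a strip of bounded height and of length $O(s)$. Apart from common endpoints, edges meet only in transversal crossings.

\emph{Removing the crossings.} Multiply the coordinates by $8$. Near a crossing, taken as the origin, erase the drawing in the open square $(-2,2)^2$ and draw the grid graph on $\{-1,0,1\}^2$. Join its corner $(1,1)$ to $(2,0)$ through $(2,1)$, and do the same after each quarter turn. Declare $(2,0)$ and $(0,2)$ to be vertices. This amounts to a move (S) on each of the two edges, followed by a move (X). The edges are now internally disjoint lattice paths.

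\emph{Folding.} Double the coordinates. Cut the strip along vertical lines of odd abscissa into at most $b$ parts of length $O(a)$. Stack the parts, turning every second one by a half turn, and reconnect the cut edges by nested U-shaped lattice paths. The drawing now lies in an $O(a)\times O(b)$ rectangle.

\emph{Lengths.} Multiply the coordinates by $12$. In each edge choose one former unit step, and replace its two middle steps by the other three sides of a $2\times2$ square. The paths stay internally disjoint, and each now has length $1$ modulo $3$. By (S) we may regard all their lattice points as vertices. We obtain a subgraph of the square lattice $\Z^2$.

\emph{Passing to $\D$.} Send a vertex $(x,y)$ to $(10x,10y)$. Replace each horizontal edge by a translate of the path through the points $(k,\eta_k)$, $0\leq k\leq10$, where
\[
(\eta_0,\dots,\eta_{10})=(0,1,2,1,0,1,0,-1,-2,-1,0).
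\]
Replace each vertical edge by a translate of the path through the points $(-\eta_k,k)$. These paths have length $10$, so only moves (S) are involved. Each path is induced in $\D$, being monotone in one coordinate. Near a vertex the four possible paths begin with $(1,1),(2,2),(3,1),(4,0)$ and its images under quarter turns, and no edge of $\D$ joins two of these arms. Elsewhere distinct paths are far apart. So the resulting subgraph of $\D$ is induced.
\end{proof}

\subsection{A binary counter}

We describe a flag complex that behaves like a mapping telescope with $2^m-1$ stages, while its number of vertices is linear in $m$. The use of a counter to compress a long chain of relations is familiar from complexity theory, for instance from the work of Mayr and Meyer \cite{MM}.

\begin{prop}\label{prop: counter}
There is an absolute constant $d$ such that, for all $N\geq2$ and $r,m\geq1$, some graph $G$ of width at most $d$ with at most $d(N+r+m)$ vertices satisfies
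\[
\rH_{m+3}(\Ind G)\cong\big(\Z/N^{2^m-1}\big)^r .
\]
\end{prop}

\begin{proof}
\emph{Bits.} Let $Z$ be the complex with vertices $\star,0,\frac12,1$ and the two edges $\{0,\frac12\}$ and $\{\frac12,1\}$. It has the induced subcomplexes $S_0=\{\star,0\}$, $S_1=\{\star,1\}$ and $P=\{\star,0,1\}$. The group $\rH_0(P)$ has the basis $\xi_0=[0]-[\star]$, $\xi_1=[1]-[\star]$. Both classes map to the same generator of $\rH_0(Z)\cong\Z$.

\emph{Cylinders.} Let $A$ be a polygon with vertices $a_0,\dots,a_{3N-1}$, and let $B$ be the boundary of a triangle. Choose simplicial maps $A\to B$ of degrees $N$ and $1$, and let $W_N$ and $W_1$ be their simplicial mapping cylinders. Thus the cylinder of a map $\varphi$ is generated by the simplices $\{a_l,a_{l+1},\varphi(a_{l+1})\}$ and $\{a_l,\varphi(a_l),\varphi(a_{l+1})\}$, with indices modulo $3N$. Both cylinders deformation retract onto $B$. We have $[A]=N[B]$ in $W_N$ and $[A]=[B]$ in $W_1$.

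Let $W$ be the barycentric subdivision of $W_N\cup W_1$. It is a flag complex. We keep the names $A,B,W_N,W_1$ for the subdivided subcomplexes, which are induced in $W$.

\emph{The complex.} Let $F=Z^{*m}*W*\{\infty\}$, where $*$ is the join. It is flag and contractible. For $1\leq j\leq m$ put
\[
J_j^-=S_1^{*(j-1)}*S_0*P^{*(m-j)},\qquad
J_j=Z^{*j}*P^{*(m-j)},\qquad
J_j^+=S_0^{*(j-1)}*S_1*P^{*(m-j)}.
\]
Let $\Lambda$ be the graph formed by an edge $oo'$ and by $m$ cycles $o\,u_j\,v_j\,w_j$ of length four, which share only the vertex $o$. To its vertices assign the following induced subcomplexes of $F$:
\begin{gather*}
F_o=P^{*m}*B,\qquad F_{o'}=S_1^{*m}*B*\{\infty\},\\
F_{u_j}=J_j^-*W_N,\qquad F_{v_j}=J_j*A,\qquad F_{w_j}=J_j^+*W_1 .
\end{gather*}
For an edge $xy$ of $\Lambda$ put $F_{xy}=F_x\cap F_y$, and put $F_\emptyset=F$. Explicitly, the edges $ou_j$, $u_jv_j$, $v_jw_j$, $w_jo$ and $oo'$ carry
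\[
J_j^-*B,\qquad J_j^-*A,\qquad J_j^+*A,\qquad J_j^+*B,\qquad S_1^{*m}*B .
\]
Let $\Delta$ consist of the sets $\sigma\sqcup\sigma'$, where $\sigma$ is a face of $\Lambda$, possibly empty, and $\sigma'\in F_\sigma$. It is a flag complex, because $\Lambda$ has no triangle, $F$ is flag and the $F_x$ are induced.

\emph{Homology.} The complexes $F_\emptyset$ and $F_{o'}$ are cones. The reduced homology of every other $F_\sigma$ is free and concentrated in degree $m+1$. By \eqref{eq: row}, the group $\rH_{m+2}(\Delta)$ is the sum of the $\rH_{m+1}(F_x)$ over the vertices $x$ of $\Lambda$, modulo the identifications along the edges.

The group $\rH_{m+1}(F_o)$ has the basis
\[
g_k=\xi_{k_1}*\dots*\xi_{k_m}*[B],\qquad k=\sum_{i=1}^m k_i2^{i-1},\quad k_i\in\{0,1\}.
\]
The inclusions $F_{ou_j}\subset F_{u_j}$ and $F_{w_jo}\subset F_{w_j}$ induce isomorphisms in homology, and so do both inclusions of edge complexes into $F_{v_j}$. We may therefore eliminate the groups at $u_j$, $v_j$ and $w_j$.

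The homology of $J_j^-$ has a basis indexed by the $k$ whose first $j$ digits are $1,\dots,1,0$. In $J_j$ the class indexed by $k$ equals the class of $J_j^+$ indexed by $k+1$. Join these classes with $[A]$. The first becomes $Ng_k$ in $F_{u_j}$, and the second becomes $g_{k+1}$ in $F_{w_j}$. So the $j$-th cycle of $\Lambda$ imposes exactly the relations $Ng_k=g_{k+1}$ for these $k$.

Each $k<2^m-1$ occurs for exactly one $j$. The edge $oo'$ imposes $g_{2^m-1}=0$. Hence $\rH_{m+2}(\Delta)\cong\Z/N^{2^m-1}$. Let $\Delta'$ be the join of $\Delta$ with a set of $r+1$ isolated points, and let $G$ be the complement of its $1$-skeleton. Then $\Ind G=\Delta'$ has the required homology, and $G$ has $O(N+r+m)$ vertices.

\emph{Width.} We give each vertex of $\Delta'$ a \emph{level} and a \emph{type}. The number of types and the size of each level will be bounded by absolute constants. For two vertices whose levels differ by at least two, adjacency will depend only on their types and on which level is lower. Listing the vertices by level then bounds the width: at a cut within level $l$, the vertices of level at most $l-2$ with the same type have the same later neighbours, and boundedly many earlier vertices remain.

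Call \emph{exceptional} the vertices $o,o',\infty$ and the simplices of $W_N\cup W_1$ that contain no $a_l$ with $l\geq1$. There are boundedly many of them. They get level $0$, each with its own type.

Any other simplex of $W_N\cup W_1$ gets as level the largest $l$ such that it contains $a_l$. Its type records its exceptional faces, and which of $A,B,W_N,W_1$ contain it. If two such simplices are comparable, their levels differ by at most one.

The four vertices of the $j$-th copy of $Z$, together with $u_j,v_j,w_j$, get level $3N+j$. They have seven types, independent of $j$. The $r+1$ isolated points get distinct further levels and one common type. The definition of the $F_x$ shows that adjacency has the required form.
\end{proof}

\section{The torsion of $C(n;p,q)$}\label{sec: torsion}

We first combine Sections \ref{sec: board} and \ref{sec: width}.

\begin{lem}\label{lem: final}
There is an absolute constant $c_0$ with the following property. Let $N\geq2$ and $r,m\geq1$, and put $s=N+r+m$. Suppose that $p,q\geq c_0$ and
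\[
c_0s\leq pq-n\leq\lfloor p/2\rfloor\lfloor q/2\rfloor-c_0s .
\]
Then some $H_j(C(n;p,q))$ contains a subgroup isomorphic to $D\cdot(\Z/N^{2^m-1})^r$, for a non-zero integer $D$ with $\log_2|D|\leq c_0s\log_2s$.
\end{lem}

\begin{proof}
Let $G$ be the graph of Proposition \ref{prop: counter}. By Proposition \ref{prop: drawing} there is an absolute integer $c_1$ such that, whenever $ab\geq s$, we have $G\approx\Gamma$ for some $\Gamma\subset\D$ whose board $Q_0$ fits in a $c_1a\times c_1b$ board.

Put $a_0=\lfloor p/c_1\rfloor$ and $b_0=\lfloor q/c_1\rfloor$. The hypotheses give $pq\geq8c_0s$. So for $c_0$ large we have $a_0,b_0\geq1$ and $a_0b_0\geq pq/(4c_1^2)\geq s$. Take $b=\min(b_0,s)$ and $a=\lceil s/b\rceil$. Then $a\leq a_0$ and $s\leq ab\leq2s$. Thus $Q_0$ fits in a $p\times q$ board $Q$, and $h\leq|Q_0|\leq2c_1^2s\leq c_0s$.

The board $Q$ contains $\lfloor p/2\rfloor\lfloor q/2\rfloor$ disjoint plaquettes, of which at most $|Q_0|$ meet $Q_0$. Theorem \ref{th: retract full} therefore applies with $t=pq-n-h$. Its bound on $|D|$ gives $\log_2|D|\leq c_0s\log_2s$ for $c_0$ large.

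Let $M=(\Z/N^{2^m-1})^r$. The multiplication by $D$ on $M$ factors through some $H_j(C(n;p,q))$. The image of $M$ in that group is a finite abelian group that surjects onto $DM$. Every quotient of a finite abelian group is isomorphic to one of its subgroups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}]
Take $m=m_0(N+r)$, where $m_0$ is an absolute integer large enough that $2^m-2\geq c_0s\log_2s$ for all $N$ and $r$. With $c=c_0(m_0+1)$, the hypotheses of Lemma \ref{lem: final} hold. Every prime divides $D$ to an exponent at most $\log_2|D|\leq2^m-2$. So $\gcd(D,N^{2^m-1})$ divides $N^{2^m-2}$, and the cyclic group $D\cdot\Z/N^{2^m-1}$ has order divisible by $N$. Its $r$-th power contains $(\Z/N)^r$.

Every finite abelian group embeds in some $(\Z/N)^r$. For fixed $q\geq c$, the permitted range of $n$ is non-empty once $p$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: growth}]
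For the lower bound take $N=2$, $r=1$ and $s=m+3=\lfloor pq/(20c_0)\rfloor$. If $p$ and $q$ are large, some $n$ satisfies the hypotheses of Lemma \ref{lem: final}. We obtain a torsion element of order at least $2^{2^m-1}/|D|$, which is at least $2^{2^{m-1}}$ for $m$ large. Hence $\log_2\log_2\tau(p,q)\geq m-1\geq pq/c$ for a suitable $c$.

For the upper bound, $X(n;Q)$ has at most $f=(4pq)^{pq}$ cells, each of dimension at most $2pq$. A column of a boundary matrix has at most $4pq$ non-zero entries, all equal to $\pm1$. The torsion of $H_j$ is the torsion of the cokernel of $\partial_{j+1}$, and its order divides every non-zero minor of maximal size. By Hadamard's inequality it is at most $(4pq)^{f/2}$. Taking logarithms twice gives the bound.
\end{proof}

\begin{rmk}
The classes we construct lie within distance $\nu$ of the degree $pq-n$, above which the homology vanishes \cite[Theorem 1.1]{ABKMS}. The map $U$ relies on keeping the free holes apart, which is why the board is nearly full. We leave open whether torsion occurs at densities below $3/4$, and what the least height of a rectangle with torsion is.
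\end{rmk}

\end{document}
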